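\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Nv}{\mathbb{N}_v}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hT}{\widehat{\mathcal{T}}}

\begin{document}

\title[The minimality of greedy bases]{The minimality of greedy bases in rank 2 quantum cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every strongly positive basis of $\cA_v(b,c)$ expands positively in the quantum greedy basis, and that the latter is the least strongly positive basis exactly when $b\mid c$ or $c\mid b$. We also prove a minimality theorem for quantum theta bases in arbitrary rank.
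\end{abstract}

\maketitle

\section{Introduction}

The dual canonical basis of a quantum group of symmetric type has nonnegative structure constants \cite{Lu}, and a central aim of the theory of quantum cluster algebras \cite{BZ1} is to find bases which share this property. Such a basis need not be unique. Already in rank 2 there are two natural candidates, the triangular basis of Berenstein and Zelevinsky \cite{BZ2} and the quantum greedy basis of Lee, Li, Rupel, and Zelevinsky \cite{LLRZ}. One would like to know when they are positive, and whether they are extremal among all positive bases.

The commutative greedy basis was introduced in \cite{LLZ}, and was identified in \cite{haiku} with the theta basis of Gross, Hacking, Keel, and Kontsevich \cite{GHKK}. The main theorem of \cite{LLRZ} carries its properties over to the quantum setting, with the exception of positivity. Laurent positivity was conjectured there to hold when one of the two exchange exponents divides the other, and Tang \cite{Tang} has recently proved this. Outside that range, negative coefficients were found in examples in \cite{PNAS,CFM}, and Nakanishi \cite{Nak} proved nonpositivity for a class of non-skew-symmetric quantum scattering diagrams.

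The companion paper \cite{PNAS} predicts much more than Laurent positivity: in the same range, the quantum greedy basis should have nonnegative structure constants and should lie below \emph{every} other basis with this property. Davison and Mandel \cite{DM} constructed quantum theta bases with nonnegative structure constants for all skew-symmetric quantum cluster algebras. They expected these to agree with the quantum greedy bases, and raised the question of their minimality in arbitrary rank \cite[\S1.4]{DM}. For skein algebras, a lower bound of this kind was obtained by L\^e, Thurston, and Yu \cite{LTY} among bases built from a sequence of one-variable polynomials.

In this paper we prove the minimality conjecture of \cite{PNAS}, show that its range is sharp, and answer the question of \cite{DM} for quantum cluster algebras with a green-to-red sequence.

\subsection{Rank 2 quantum cluster algebras and their greedy bases}

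Let $b,c$ be positive integers. Let $\cT$ be the $\ZZ[v^{\pm1}]$-algebra with basis $X^m$ ($m\in\ZZ^2$) and product
\[
X^mX^n=v^{\omega(m,n)}X^{m+n},\qquad \omega(m,n)=m_2n_1-m_1n_2 .
\]
The \emph{bar-involution} is the anti-automorphism which fixes each $X^m$ and inverts $v$. Starting from $X_1=X^{(1,0)}$ and $X_2=X^{(0,1)}$, define $X_j$ for $j\in\ZZ$ by
\[
X_{j+1}X_{j-1}=\begin{cases}v^bX_j^b+1&\text{for $j$ odd,}\\ v^cX_j^c+1&\text{for $j$ even.}\end{cases}
\]
These elements generate the \emph{quantum cluster algebra} $\cA_v(b,c)\subset\cT$. Put $X_j^{(r,s)}=v^{rs}X_j^rX_{j+1}^s$; for $r,s\ge0$ these are the \emph{cluster monomials}. For each fixed $j$, every element of $\cA_v(b,c)$ is a finite $\ZZ[v^{\pm1}]$-combination of the $X_j^{(r,s)}$ with $r,s\in\ZZ$ \cite{BZ1}. We call this its expansion in the cluster $\{X_j,X_{j+1}\}$.

Write $\Nv=\ZZ_{\ge0}[v^{\pm1}]$. A nonzero element is \emph{universally positive} if its coefficients in every cluster lie in $\Nv$. An element is \emph{pointed at} $a=(a_1,a_2)\in\ZZ^2$ if it equals
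\[
\sum_{p,q\ge0}e(p,q)X^{(-a_1+bp,\,-a_2+cq)}\qquad\text{with } e(0,0)=1 .
\]
We use the notation $[x]_+=\max(x,0)$, $[n]_w=\frac{w^n-w^{-n}}{w-w^{-1}}$, and ${n\brack k}_w=\prod_{i=1}^k\frac{[n-i+1]_w}{[i]_w}$ for $n\in\ZZ$, $k\ge0$.

\begin{theorem}[{\cite[Theorems 1.7 and 1.9, Corollaries 1.8 and 3.6]{LLRZ}}]\label{thm:LLRZ}
For each $a\in\ZZ^2$ there is a unique $X[a]\in\cA_v(b,c)$, pointed at $a$, whose coefficients satisfy, for $(p,q)\ne(0,0)$,
\begin{equation}\label{eq:rec}
e(p,q)=\begin{cases}
\sum\limits_{k=1}^p(-1)^{k-1}e(p-k,q){[a_2-cq]_++k-1\brack k}_{v^b}&\text{if }ca_1q\le ba_2p,\\[2mm]
\sum\limits_{\ell=1}^q(-1)^{\ell-1}e(p,q-\ell){[a_1-bp]_++\ell-1\brack \ell}_{v^c}&\text{if }ca_1q\ge ba_2p.
\end{cases}
\end{equation}
These \emph{quantum greedy elements} form a $\ZZ[v^{\pm1}]$-basis of $\cA_v(b,c)$. It is bar-invariant, does not depend on the initial cluster, and contains the cluster monomials. Moreover $X[a]$ equals $X^{-a}$ if $a_1,a_2\le0$, equals $X_0^{(a_2,-a_1)}$ if $a_1\le0<a_2$, and equals $X_2^{(-a_2,a_1)}$ if $a_2\le0<a_1$.
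\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Tang}}]\label{thm:Tang}
If $b\mid c$ or $c\mid b$, then every $X[a]$ is universally positive.
\end{theorem}

\subsection{Strongly positive bases}

\begin{definition}[{\cite[\S5]{PNAS}}]
A $\ZZ[v^{\pm1}]$-basis of $\cA_v(b,c)$ is \emph{strongly positive} if its elements are bar-invariant, it does not depend on the initial cluster, it contains all cluster monomials, and its structure constants lie in $\Nv$.
\end{definition}

Four conjectures about these bases are made in \cite{PNAS}. Conjecture 12 says that they consist of pointed elements. Conjecture 13 says that the triangular basis is the greatest strongly positive basis, where bases are compared coefficientwise on elements pointed at the same $a$. Conjecture 14 says that the quantum greedy basis is the least one when $b\mid c$ or $c\mid b$. Conjecture 16 says that the triangular basis, and also every strongly positive basis, expands positively in the quantum greedy basis. Conjectures 12--14 are recorded in \cite{PNAS} as known for $bc\le4$.

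\subsection{Least strongly positive bases}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $b,c$ be arbitrary positive integers.

{\rm(a)} A strongly positive basis of $\cA_v(b,c)$ consists of exactly one element $B[a]$ pointed at each $a\in\ZZ^2$.

{\rm(b)} For every such basis, $B[a]-X[a]$ is an $\Nv$-linear combination of quantum greedy elements.

{\rm(c)} The following are equivalent:
\begin{enumerate}
\item[(i)] $b\mid c$ or $c\mid b$;
\item[(ii)] every quantum greedy element is universally positive;
\item[(iii)] the quantum greedy basis is strongly positive.
\end{enumerate}

{\rm(d)} If these conditions hold, then for every strongly positive basis the coefficients of $B[a]-X[a]$ in every cluster lie in $\Nv$. Hence the quantum greedy basis is the unique least strongly positive basis.

{\rm(e)} If these conditions fail, then infinitely many quantum greedy elements are not universally positive, and the triangular basis is not strongly positive either.
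\end{theorem}

Thus Conjectures 12 and 14 of \cite{PNAS} are true, and so is the assertion of Conjecture 16 about arbitrary strongly positive bases. Conjecture 13(b), which concerns the triangular basis, is false whenever neither of $b,c$ divides the other. For $b=c$ the triangular basis is strongly positive by the work of Kimura and Qin \cite{KQ} (see \cite[\S5]{PNAS}), so we obtain the rest of Conjecture 16 in that case.

\begin{corollary}
The triangular basis of $\cA_v(b,b)$ expands in the quantum greedy basis with coefficients in $\Nv$.
\end{corollary}

The implication (i)$\Rightarrow$(ii) is Theorem~\ref{thm:Tang}, and this is our only use of \cite{Tang}. Tang's proof passes through the positivity of wall-crossing, so (i)$\Rightarrow$(iii) should also be accessible by combining it with \cite{DM}. The principal new point is (b). On the way we show, for all $b$ and $c$, that the quantum greedy elements are quantum theta functions (Theorem~\ref{thm:theta}).

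The proof of (b) is not special to rank 2, and it also gives the following.

\begin{theorem}\label{thm:higher}
Consider a skew-symmetric quantum cluster algebra of any rank, with frozen variables inverted, whose initial seed has a green-to-red sequence. Let $(B_m)$ be a family of bar-invariant elements of the completed initial quantum torus, with $B_m$ pointed of degree $m$ for each lattice point $m$. Suppose that the family contains all cluster monomials and has structure constants in $\Nv$. Then $B_m-\vartheta_m$ is a possibly infinite $\Nv$-linear combination of the quantum theta functions $\vartheta_n$ of \cite{DM}. In particular, the quantum theta basis is the least such family.
\end{theorem}

For example, the localized and rescaled dual canonical basis of a quantum unipotent cell of symmetric Kac--Moody type is such a family, by \cite{Lu}, \cite{KKKO}, and \cite[Theorem 9.5.1]{Qin2}. It therefore expands positively in the quantum theta basis.

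Some questions remain. For $b\neq c$ we do not decide whether the triangular basis expands positively in the quantum greedy basis. We do not decide Conjecture 13 when $b\mid c$ or $c\mid b$. Outside that range we do not construct any strongly positive basis.

The paper is organized in the following way. Section~\ref{sec:charts} attaches a chart to each generic direction and defines theta functions. Section~\ref{sec:lower} proves the general lower bound for positive bases. Section~\ref{sec:two} shows that positivity of theta functions in two charts implies positivity of their structure constants. Section~\ref{sec:greedy} identifies quantum greedy elements with theta functions. Theorems~\ref{thm:main} and \ref{thm:higher} are proved at the end of Section~\ref{sec:proofs}. The Appendix contains the formula for conjugation by a quantum dilogarithm.

\section{Charts on a completed quantum torus}\label{sec:charts}

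In Sections~\ref{sec:charts}--\ref{sec:two} the rank is arbitrary. The description of a scattering diagram by factorizations comes from \cite{KS,GHKK}, and the method of extracting theta coefficients comes from \cite{GHKK,Man1}. We prove what we need directly.

Let $L$ be a lattice with a skew-symmetric form $\omega:L\times L\to\ZZ$, and let $P\subset L$ be a finitely generated submonoid. We assume that $\gamma\mapsto\omega(\gamma,\cdot)$ is injective on the real span of $P$. We also assume given $\rho\in L$ such that $|\gamma|:=\omega(\gamma,\rho)>0$ for all nonzero $\gamma\in P$. Then the sets $P_k=\{\gamma\in P:0<|\gamma|\le k\}$ are finite.

Let $\hT$ be the algebra of formal sums $\sum f_mX^m$, with $f_m\in\QQ(v)$, which are supported on finitely many translates of $P$. The product is $X^mX^n=v^{\omega(m,n)}X^{m+n}$, and the bar-involution is defined as before. We write $[X^m]f=f_m$, and call $f$ \emph{positive} if every $f_m$ lies in $\Nv$. Two series supported on $m+P$ \emph{agree to order $k$} if they have the same coefficients at $m+\gamma$ for all $\gamma\in P$ with $|\gamma|\le k$.

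A series is \emph{$m$-pointed} if it is supported on $m+P$ and its coefficient at $m$ is $1$. Suppose that an $m$-pointed series $B_m$ is given for every $m\in L$. By triangularity, each series supported on $m+P$ is uniquely of the form $\sum_{\gamma\in P}c_\gamma B_{m+\gamma}$. The structure constants of the family are understood in this sense.

Put $\gamma^\perp=\{\theta\in L\otimes\RR:\omega(\gamma,\theta)=0\}$. A \emph{$k$-chamber} is a connected component of the complement of $\bigcup_{\gamma\in P_k}\gamma^\perp$. A point $\theta$ is \emph{generic} if it lies on no $\gamma^\perp$ with $\gamma\in P\setminus\{0\}$. Generic points are dense. For such a point we have two monoids
\[
P^\pm_\theta=\{0\}\cup\{\gamma\in P:\pm\omega(\gamma,\theta)>0\}.
\]
Let $G$ be the group of $0$-pointed series, and let $G^\pm_\theta$ be the subgroup of those supported on $P^\pm_\theta$.

Every $\Phi\in G$ is uniquely a product $U^{-1}V$ with $U\in G^-_\theta$ and $V\in G^+_\theta$. Indeed, the equation $U\Phi=V$ expresses $[X^\gamma]V-[X^\gamma]U$ through coefficients of $U$ of lower order, and exactly one of these two unknowns is allowed to be nonzero.

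From now on fix $g_+,g_-\in G$ with $\overline{g_\pm}=g_\pm^{-1}$, and put $\iota_\pm(f)=g_\pm fg_\pm^{-1}$.

\begin{definition}
For generic $\theta$, write $g_+g_-^{-1}=U_\theta^{-1}V_\theta$ as above, and put $g_\theta=U_\theta g_+=V_\theta g_-$. The \emph{chart} at $\theta$ is the automorphism $\iota_\theta(f)=g_\theta fg_\theta^{-1}$ of $\hT$.
\end{definition}

Thus
\begin{equation}\label{eq:UV}
\iota_\theta(f)=U_\theta\,\iota_+(f)\,U_\theta^{-1}=V_\theta\,\iota_-(f)\,V_\theta^{-1}.
\end{equation}
Let $C^\pm=\{\theta:\pm\omega(\gamma,\theta)\ge0\text{ for all }\gamma\in P\}$. The interior of $C^\pm$ contains $\pm\rho$ and consists of generic points. On it we have $\iota_\theta=\iota_\pm$, because $P_\theta^\mp=\{0\}$.

\begin{lemma}\label{lem:charts}
Let $\theta,\theta'$ be generic, and put $W=g_{\theta'}g_\theta^{-1}$.

{\rm(i)} The chart $\iota_\theta$ commutes with the bar-involution.

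{\rm(ii)} Suppose that $x$ lies in the closures of the $k$-chambers of both $\theta$ and $\theta'$. Then every $\gamma\in P_k$ in the support of $W$ satisfies $\omega(\gamma,x)=0$. In particular, $g_\theta$ depends to order $k$ only on the $k$-chamber of $\theta$.

{\rm(iii)} Suppose that $f$ is supported on $m+P$, and let $n\in m+P$ with $|n-m|\le k$. If $n$ lies in the closures of both $k$-chambers, then $[X^n]\iota_\theta(f)=[X^n]\iota_{\theta'}(f)$.
\end{lemma}

\begin{proof}
(i) The map $g\mapsto\bar g^{-1}$ is an automorphism of $G$ which preserves $G_\theta^\pm$ and fixes $g_\pm$. By uniqueness it fixes $U_\theta$, and hence $g_\theta$. Therefore $\overline{g_\theta fg_\theta^{-1}}=g_\theta\bar fg_\theta^{-1}$.

(ii) From $W=U_{\theta'}U_\theta^{-1}$ we get $\omega(\gamma,x)\le0$, and from $W=V_{\theta'}V_\theta^{-1}$ we get $\omega(\gamma,x)\ge0$. For the last assertion take $x$ inside the chamber.

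(iii) If $\omega(\gamma,n)=0$, then $[X^n](X^\gamma h)=[X^{n-\gamma}]h=[X^n](hX^\gamma)$ for every series $h$. So (ii) gives $[X^n](Wh)=[X^n](hW)$ for $h$ supported on $m+P$. Take $h=\iota_\theta(f)W^{-1}$.
\end{proof}

By (iii), for $f\in\hT$ and $n\in L$ the coefficient $[X^n]\iota_\theta(f)$ has the same value at all generic $\theta$ sufficiently close to $n$. We denote this value by $\lambda_n(f)$. Note that $\lambda_m(X^m)=1$, and that $\lambda_n(X^m)=0$ unless $n\in m+P$. This triangularity justifies the next definition.

\begin{definition}
The \emph{theta function} $\vartheta_m$ is the unique $m$-pointed series such that $\lambda_n(\vartheta_m)=0$ for all $n\ne m$.
\end{definition}

For every $f\in\hT$ we then have
\begin{equation}\label{eq:expand}
f=\sum_{n\in L}\lambda_n(f)\,\vartheta_n .
\end{equation}

\begin{lemma}\label{lem:Cpm}
If $m\in L\cap C^\pm$, then $\vartheta_m=\iota_\pm^{-1}(X^m)$.
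\end{lemma}

\begin{proof}
Let $m\in C^+$ and $\gamma\in P\setminus\{0\}$. Since $\omega(\gamma,m+\gamma)\ge0$, there are generic points $\theta$ arbitrarily close to $m+\gamma$ with $\omega(\gamma,\theta)>0$. The series $\iota_\theta\iota_+^{-1}(X^m)=U_\theta X^mU_\theta^{-1}$ is supported on $m+P_\theta^-$, which does not contain $m+\gamma$. Hence $\lambda_{m+\gamma}$ vanishes on $\iota_+^{-1}(X^m)$. For $m\in C^-$ use $V_\theta$ instead.
\end{proof}

\begin{remark}\label{rem:scat}
These are the usual charts and theta functions. Suppose that we are given a consistent scattering diagram, in which each wall lies in some $\gamma^\perp$ and carries an element of $G$ supported on $P\cap\RR\gamma$. Let $p_\theta$ be the path-ordered product from a base point to $\theta$, and take $g_\pm=p_{\pm\rho}$.

A straight path from $\rho$ to $\theta$ crosses only hyperplanes $\gamma^\perp$ with $\gamma\in P_\theta^-$, so $p_\theta g_+^{-1}\in G_\theta^-$. Likewise $p_\theta g_-^{-1}\in G^+_\theta$. By uniqueness of the factorization, $p_\theta=g_\theta$.

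In \cite{Man2,DM} the expansion of a theta function at $\theta$ is a sum over broken lines ending at $\theta$. The last segment of a broken line with final exponent $n$ lies on $\theta+\RR_{\ge0}n$. For $\theta$ close to $n$ this ray stays in one $k$-chamber, so the line has no bends. Hence those theta functions satisfy $\lambda_n(\vartheta_m)=0$ for $n\neq m$, and they coincide with ours.
\end{remark}

\section{A lower bound for positive bases}\label{sec:lower}

Throughout this section $(B_m)_{m\in L}$ is a family in $\hT$, with $B_m$ an $m$-pointed series, such that
\begin{enumerate}
\item[(B1)] each $B_m$ is bar-invariant;
\item[(B2)] $B_m=\vartheta_m$ whenever $m\in C^+\cup C^-$;
\item[(B3)] the structure constants lie in $\Nv$.
\end{enumerate}

\begin{theorem}\label{thm:lower}
The series $\iota_\theta(B_m)$ is positive for every $m\in L$ and every generic $\theta$. In particular, $B_m=\vartheta_m+\sum_{\gamma\in P\setminus\{0\}}r_\gamma\vartheta_{m+\gamma}$ with all $r_\gamma\in\Nv$.
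\end{theorem}

In a cluster chart one proves positivity by multiplying by a large cluster monomial, as in \cite[\S5]{PNAS}. A general chart contains no cluster monomials. We will show that any positive basis supplies approximate substitutes for them.

Let $\theta$ be generic, $x\in L$, and $k\ge0$. We say that $(\theta,x)$ is \emph{$k$-monomial} if for each $m\in L$ the series $\iota_\theta(B_{m+Nx})$ agrees with $X^{m+Nx}$ to order $k$ for all sufficiently large integers $N$.

\begin{lemma}\label{lem:monomial}
If $(\theta,x)$ is $k$-monomial, then $[X^{m+\gamma}]\iota_\theta(B_m)\in\Nv$ for all $m\in L$ and $\gamma\in P_k$.
\end{lemma}

\begin{proof}
Write $B_mB_{Nx}=\sum_{\gamma\in P}c_\gamma B_{m+\gamma+Nx}$ with $c_\gamma\in\Nv$, and apply $\iota_\theta$. For large $N$ we find that $\iota_\theta(B_m)X^{Nx}$ agrees to order $k$ with $\sum_\gamma c_\gamma X^{m+\gamma+Nx}$. So the coefficient in question is $c_\gamma$ times a power of $v$.
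\end{proof}

\begin{corollary}\label{cor:pm}
The series $\iota_+(B_m)$ and $\iota_-(B_m)$ are positive for all $m$.
\end{corollary}

\begin{proof}
We have $m\pm N\rho\in C^\pm$ for large $N$. By (B2) and Lemma~\ref{lem:Cpm}, the pairs $(\rho,\rho)$ and $(-\rho,-\rho)$ are therefore $k$-monomial for every $k$.
\end{proof}

The next proposition is the key step. It compares $B_m$ with a product of elements indexed by $C^-$ and $C^+$. Such products are the standard monomials in the constructions of triangular bases in \cite{BZ2,Qin1}.

\begin{proposition}\label{prop:stable}
If $\theta$ is generic and $x\in L$ lies in the $k$-chamber of $\theta$, then $(\theta,x)$ is $k$-monomial.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $U=U_\theta$ and $V=V_\theta$. Fix $m_0\in L$, and put $m=m_0+Nx$. The point $x$ also lies in the $(k-1)$-chamber of $\theta$. So for large $N$ the induction hypothesis gives:
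\begin{equation}\label{eq:IH}
\iota_\theta(B_{m+\gamma})\text{ agrees with }X^{m+\gamma}\text{ to order }k-1\text{ for all }\gamma\in P_k\cup\{0\}.
\end{equation}
In particular, $\iota_\theta(B_m)$ agrees to order $k$ with
\[
X^m+\sum_{\gamma\in P,\ |\gamma|=k}r_\gamma X^{m+\gamma}
\]
for some $r_\gamma\in\QQ(v)$. Each $r_\gamma$ is bar-invariant, by (B1) and Lemma~\ref{lem:charts}(i). Fix $\gamma$ with $|\gamma|=k$. We must show that $r_\gamma=0$ for large $N$.

\smallskip
\emph{Step 1: $r_\gamma\in\Nv$.} Suppose that $\omega(\gamma,\theta)>0$. We have $\iota_+(B_m)=U^{-1}\iota_\theta(B_m)U$. The series $U^{-1}X^mU$ is supported on $m+P_\theta^-$, so it has no term at $m+\gamma$. Conjugating the terms of order $k$ changes them only in higher order. Hence $r_\gamma=[X^{m+\gamma}]\iota_+(B_m)$, which lies in $\Nv$ by Corollary~\ref{cor:pm}. If $\omega(\gamma,\theta)<0$, the same argument with $V$ gives $r_\gamma=[X^{m+\gamma}]\iota_-(B_m)\in\Nv$.

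\smallskip
\emph{Step 2: an upper bound.} Write $x=x_++x_-$ with $x_\pm$ a lattice point in the interior of $C^\pm$. For instance, take $x_-=-s\rho$ with $s$ large. Put $m_+=m_0+Nx_+$ and $m_-=Nx_-$, so that $m=m_++m_-$ and, for large $N$, $m_\pm\in C^\pm$. The series
\[
Z=v^{-\omega(m_-,m_+)}B_{m_-}B_{m_+}
\]
is $m$-pointed. By (B3) it equals $B_m+\sum_{\gamma'\ne0}c_{\gamma'}B_{m+\gamma'}$ with $c_{\gamma'}\in\Nv$. Applying $\iota_\theta$ and using \eqref{eq:IH}, we get
\begin{equation}\label{eq:alpha}
[X^{m+\gamma}]\iota_\theta(Z)=r_\gamma+c_\gamma .
\end{equation}

\smallskip
\emph{Step 3: the coefficient \eqref{eq:alpha} vanishes at $v=0$.} By (B2), Lemma~\ref{lem:Cpm}, and \eqref{eq:UV},
\[
\iota_\theta(Z)=v^{-\omega(m_-,m_+)}\;V\,X^{m_-}\,(V^{-1}U)\,X^{m_+}\,U^{-1}.
\]
Choose terms $X^{\gamma_1}$, $X^{\gamma_2}$, $X^{\gamma_3}$ from $V$, $V^{-1}U$, $U^{-1}$ respectively, with $\gamma_1+\gamma_2+\gamma_3=\gamma$. There are finitely many choices, and the coefficients of these three series do not depend on $N$. We compute
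\[
v^{-\omega(m_-,m_+)}X^{\gamma_1}X^{m_-}X^{\gamma_2}X^{m_+}X^{\gamma_3}=v^{E}X^{m+\gamma},
\]
where
\[
E=\omega(\gamma_1,m)+\omega(\gamma_2,m_+-m_-)-\omega(\gamma_3,m)+\sum_{i<j}\omega(\gamma_i,\gamma_j).
\]
Thus $E$ is the sum of a constant independent of $N$ and
\[
N\big(\omega(\gamma_1,x)+\omega(\gamma_2,x_+-x_-)-\omega(\gamma_3,x)\big).
\]
Now $\gamma_1\in P_\theta^+$ and $\gamma_3\in P_\theta^-$, the point $x$ lies in the $k$-chamber of $\theta$, and $x_+-x_-$ lies in the interior of $C^+$. So each of the three summands in the parentheses is positive unless the corresponding $\gamma_i$ is zero. Since $\gamma\neq0$, their sum is positive. For large $N$, the coefficient \eqref{eq:alpha} is therefore a finite sum of rational functions that vanish at $v=0$.

\smallskip
Both $r_\gamma$ and $c_\gamma$ lie in $\Nv$, and their sum vanishes at $v=0$. Hence $r_\gamma\in v\ZZ[v]$. As $r_\gamma$ is bar-invariant, it is zero.
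\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For every $k$, the $k$-chamber of $\theta$ is a nonempty open cone, so it contains a lattice point. Proposition~\ref{prop:stable} and Lemma~\ref{lem:monomial} show that $\iota_\theta(B_m)$ is positive. In particular all $\lambda_n(B_m)$ lie in $\Nv$, and \eqref{eq:expand} gives the last assertion.
\end{proof}

\section{Positivity of theta functions is detected in two charts}\label{sec:two}

\begin{theorem}\label{thm:two}
Suppose that $\iota_+(\vartheta_m)$ and $\iota_-(\vartheta_m)$ are positive for all $m\in L$. Then $\iota_\theta(\vartheta_m)$ is positive for all $m$ and all generic $\theta$, and the structure constants of the theta functions lie in $\Nv$.
\end{theorem}

We assume the hypothesis of the theorem for the rest of this section. The first task is to deduce that each wall acts positively.

Let $\theta,\theta'$ be generic points in adjacent $k$-chambers, separated by $\delta^\perp$ with $\delta\in P_k$. Put $D=P\cap\RR\delta$ and $W=g_{\theta'}g_\theta^{-1}$. Choose a lattice point $x$ in the relative interior of the common facet. An element $\gamma\in P_k$ satisfies $\omega(\gamma,x)=0$ only if $\gamma^\perp=\delta^\perp$, that is, only if $\gamma\in D$. By Lemma~\ref{lem:charts}(ii), $W$ is supported on $D$ to order $k$. Hence, to order $k$,
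\[
WX^nW^{-1}=\sum_{\gamma\in D}w_\gamma(n)X^{n+\gamma},\qquad w_0(n)=1 .
\]
The coefficient $w_\gamma(n)$ depends on $n$ only through $\omega(\delta,n)$. If $\omega(\delta,n)=0$, then $w_\gamma(n)=0$ for $\gamma\neq0$.

\begin{lemma}\label{lem:wall}
If $\omega(\delta,n)\,\omega(\delta,\theta)>0$, then $w_\gamma(n)\in\Nv$ for all $\gamma\in D\cap P_k$.
\end{lemma}

\begin{proof}
Put $m=n+Nx$, so that $w_\gamma(m)=w_\gamma(n)$. For large $N$, each point $m+\gamma$ with $\gamma\in P_k$ lies in the closure of one of the two chambers. If $\gamma\in D$, it lies in the chamber of $\theta$.

Let $f=\iota_\theta^{-1}(X^m)$ and $\gamma\in P_k$. If $m+\gamma$ lies in the closure of the chamber of $\theta$, then $\lambda_{m+\gamma}(f)=[X^{m+\gamma}]X^m=0$. Otherwise $\gamma\notin D$, and $\lambda_{m+\gamma}(f)=[X^{m+\gamma}](WX^mW^{-1})=0$. By \eqref{eq:expand}, $f$ agrees with $\vartheta_m$ to order $k$. So $\iota_{\theta'}(\vartheta_m)$ agrees to order $k$ with $\sum_{\gamma\in D}w_\gamma(n)X^{m+\gamma}$.

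Suppose that $\omega(\delta,\theta')>0$. We obtain $\iota_+(\vartheta_m)$ by conjugating $\iota_{\theta'}(\vartheta_m)$ by $U_{\theta'}^{-1}$. This element is supported on the monoid $P^-_{\theta'}$, which meets $\RR\delta$ only in $0$. So to order $k$ the coefficients along $m+D$ do not change, and $w_\gamma(n)=[X^{m+\gamma}]\iota_+(\vartheta_m)\in\Nv$. If $\omega(\delta,\theta')<0$, use $\iota_-$ and $V_{\theta'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $m$. For $n\in m+P$ we prove that $[X^n]\iota_\theta(\vartheta_m)\in\Nv$ for all generic $\theta$, by induction on $k=|n-m|$. The case $k=0$ is clear.

Choose a generic $\theta_0$ whose $k$-chamber contains $n$ in its closure, and such that the segment from $\theta_0$ to $\theta$ meets the distinct hyperplanes $\gamma^\perp$ ($\gamma\in P_k$) one at a time. At $\theta_0$ the coefficient is $\lambda_n(\vartheta_m)=0$. Suppose that the segment crosses $\delta^\perp$ from the chamber of $\theta'$ to the chamber of $\theta''$. Then
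\[
[X^n]\iota_{\theta''}(\vartheta_m)-[X^n]\iota_{\theta'}(\vartheta_m)
=\sum_{\gamma\in D\cap P_k}w_\gamma(n-\gamma)\,[X^{n-\gamma}]\iota_{\theta'}(\vartheta_m).
\]
If $\omega(\delta,n)=0$, the right side vanishes. Otherwise $\omega(\delta,n-\gamma)=\omega(\delta,n)$ has the same sign as $\omega(\delta,\theta_0)$. This is also the sign of $\omega(\delta,\theta')$, since the segment crosses $\delta^\perp$ only once. By Lemma~\ref{lem:wall} and the induction hypothesis, the right side then lies in $\Nv$. Summing over the crossings completes the induction.

Finally, the structure constant $\lambda_n(\vartheta_m\vartheta_{m'})$ is a coefficient of $\iota_\theta(\vartheta_m)\iota_\theta(\vartheta_{m'})$ for $\theta$ close to $n$, so it lies in $\Nv$.
\end{proof}

\section{Quantum greedy elements as theta functions}\label{sec:greedy}

We return to rank 2, with $L=\ZZ^2$ and the form $\omega$ of the Introduction. Let $P$ be generated by $\beta_1=(b,0)$ and $\beta_2=(0,c)$, and let $\rho=(1,-1)$. Being pointed at $a$ is then the same as being $(-a)$-pointed. Since
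\[
\omega(\beta_1,m)=-bm_2,\qquad\omega(\beta_2,m)=cm_1,
\]
the cone $C^+$ is the closed fourth quadrant and $C^-$ is the closed second quadrant.

With the quantum dilogarithm $E_w$ of the Appendix, put
\[
g_+=E_{v^b}(X^{\beta_1}),\qquad g_-=E_{v^c}(X^{\beta_2})^{-1}.
\]
Lemma~\ref{lem:dilog} gives $\overline{g_\pm}=g_\pm^{-1}$ and
\begin{equation}\label{eq:iota}
\iota_+^{\pm1}(X^m)=\sum_{k\ge0}{\pm m_2\brack k}_{v^b}X^{m+k\beta_1},\qquad
\iota_-^{\pm1}(X^m)=\sum_{\ell\ge0}{\pm m_1\brack \ell}_{v^c}X^{m+\ell\beta_2}.
\end{equation}
These data are those of the quantum cluster scattering diagram of $\cA_v(b,c)$, based in the first quadrant.

\begin{lemma}\label{lem:clusters}
{\rm(i)} For $\theta$ in the open first quadrant, $\iota_\theta$ is the identity.

{\rm(ii)} We have $\iota_+(X_0^{(r,s)})=X^{(s,-r)}$ and $\iota_-(X_2^{(r,s)})=X^{(-s,r)}$. Thus for $f\in\cA_v(b,c)$ the coefficients of $\iota_+(f)$ and $\iota_-(f)$ are the coefficients of $f$ in the clusters $\{X_0,X_1\}$ and $\{X_2,X_3\}$ respectively.
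\end{lemma}

\begin{proof}
(i) Here $g_+\in G_\theta^-$ and $g_-\in G_\theta^+$. So $U_\theta=g_+^{-1}$ and $g_\theta=1$.

(ii) The exchange relations give $X_0=X^{(0,-1)}+X^{(b,-1)}$ and $X_3=X^{(-1,0)}+X^{(-1,c)}$. By \eqref{eq:iota}, $\iota_+$ fixes $X_1$ and sends $X_0$ to $X^{(0,-1)}$, while $\iota_-$ fixes $X_2$ and sends $X_3$ to $X^{(-1,0)}$. The claim follows because $\iota_\pm$ are algebra automorphisms.
\end{proof}

The commutative version of the next theorem is the main result of \cite{haiku}. When $b\mid c$ or $c\mid b$, an identification of this kind is part of the argument of \cite{Tang}, where it is deduced from positivity. The proof below uses no positivity.

\begin{theorem}\label{thm:theta}
For all $b,c$ and all $a\in\ZZ^2$ we have $X[a]=\vartheta_{-a}$.
\end{theorem}

\begin{proof}
Put $m=-a$ and $f=X[a]$. If $a_1,a_2\le0$, then $f=X^m$ and $m+P$ lies in the closed first quadrant, so the claim follows from Lemma~\ref{lem:clusters}(i). If exactly one of $a_1,a_2$ is positive, it follows from Theorem~\ref{thm:LLRZ} and Lemmas~\ref{lem:clusters}(ii) and \ref{lem:Cpm}.

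Now assume $a_1,a_2>0$. Let $\gamma=(bp,cq)\in P$ be nonzero, and put $n=m+\gamma$. We must show that $\lambda_n(f)=0$. For a nonzero vector $y$ in the first or third quadrant, write $s(y)=|y_2|/|y_1|\in[0,\infty]$ for its slope. The first line of \eqref{eq:rec} applies when $s(\gamma)\le s(m)$, and the second when $s(\gamma)\ge s(m)$.

By \eqref{eq:iota},
\[
[X^n]\iota_+(f)=\sum_{k=0}^pe(p-k,q){cq-a_2\brack k}_{v^b},
\]
and there is a similar formula for $\iota_-$. Since ${-j\brack k}_w=(-1)^k{j+k-1\brack k}_w$, the recurrence \eqref{eq:rec} says that
\begin{align}
[X^n]\iota_+(f)&=0\quad\text{if }n_2<0\text{ and }s(\gamma)\le s(m),\label{eq:van+}\\
[X^n]\iota_-(f)&=0\quad\text{if }n_1<0\text{ and }s(\gamma)\ge s(m).\label{eq:van-}
\end{align}
We distinguish three cases according to the position of $n$.

\smallskip
\noindent Case (1): $n_1,n_2\ge0$. Then $\lambda_n(f)=e(p,q)$ by Lemma~\ref{lem:clusters}(i). Every binomial coefficient in \eqref{eq:rec} has the form ${k-1\brack k}_w=0$, so $e(p,q)=0$.

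\smallskip
\noindent Case (2): exactly one of $n_1,n_2$ is negative. If $n_1\ge0>n_2$, then $n\in C^+$, so $\lambda_n(f)=[X^n]\iota_+(f)$. Also $bp\ge a_1$ and $cq<a_2$, so $s(\gamma)<s(m)$ and \eqref{eq:van+} applies. If $n_2\ge0>n_1$, use \eqref{eq:van-} in the same way.

\smallskip
\noindent Case (3): $n_1,n_2<0$. Suppose that $s(\gamma)\le s(m)$, which implies $s(n)\ge s(m)$. Compute $\lambda_n(f)$ at a generic $\theta$ close to $n$ with $s(\theta)>s(n)$. The nonzero elements of $P_\theta^-$ are the elements of $P$ of slope greater than $s(\theta)$.

If $\lambda_n(f)\ne0$, then by \eqref{eq:UV} we can write $\gamma=\gamma'+\gamma''$ with $\gamma''\in P_\theta^-$, $\gamma'\in P$, and $[X^{m+\gamma'}]\iota_+(f)\neq0$. The second coordinate of $m+\gamma'$ is at most $n_2<0$. So \eqref{eq:van+}, applied to $\gamma'$, shows that $\gamma'$ is zero or has slope greater than $s(m)$. The same is true of $\gamma''$. Hence $s(\gamma)>s(m)$, a contradiction.

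If $s(\gamma)\ge s(m)$, choose $\theta$ with $s(\theta)<s(n)\le s(m)$ and argue in the same way with $V_\theta$ and \eqref{eq:van-}.
\end{proof}

\section{Strongly positive bases: proofs of the main results}\label{sec:proofs}

The \emph{standard monomials} are
\[
M[a]=v^{a_1a_2}X_3^{[a_1]_+}X_1^{[-a_1]_+}X_2^{[-a_2]_+}X_0^{[a_2]_+}.
\]
The element $M[a]$ is pointed at $a$. For $a_1,a_2>0$, expanding $X_3^{a_1}$ and $X_0^{a_2}$ by \eqref{eq:iota} gives
\begin{equation}\label{eq:M}
M[a]=\sum_{p,q\ge0}v^{bcpq}{a_2\brack p}_{v^b}{a_1\brack q}_{v^c}X^{(-a_1+bp,\,-a_2+cq)}.
\end{equation}

\begin{lemma}\label{lem:pointed}
Let $\cB$ be a strongly positive basis of $\cA_v(b,c)$.

{\rm(i)} Every element of $\cB$ is universally positive.

{\rm(ii)} $\cB$ consists of exactly one element $B[a]$ pointed at each $a\in\ZZ^2$.

{\rm(iii)} For $a_1,a_2>0$ the difference $M[a]-B[a]$ is positive. For all other $a$ we have $B[a]=X[a]$.
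\end{lemma}

\begin{proof}
Part (i) is observed in \cite[\S5]{PNAS}. For $B\in\cB$ and large $N$, the product $BX_j^{(N,N)}$ is a combination of cluster monomials $X_j^{(r,s)}$. These belong to $\cB$, so the coefficients are structure constants.

If $a_1\le0$ or $a_2\le0$, then $X[a]$ is a cluster monomial, and we put $B[a]=X[a]\in\cB$. If $a_1,a_2>0$, then $M[a]=\sum_{B\in\cB}c_BB$ with $c_B\in\Nv$. By (i) there is no cancellation in this sum, so every $B$ with $c_B\neq0$ is supported on $-a+P$. Since $[X^{-a}]M[a]=1$, exactly one of these $B$ has a term at $-a$, and for it $c_B\cdot[X^{-a}]B=1$. Thus $[X^{-a}]B$ is a bar-invariant power of $v$, and both factors equal $1$. Call this element $B[a]$. It is pointed at $a$, and $M[a]-B[a]$ is positive.

It remains to show that the $B[a]$ exhaust $\cB$, and for this it suffices that they span. We show that $X[a]$ lies in their span by induction on $[a_1]_++[a_2]_+$. We may assume $a_1,a_2>0$. Then $B[a]-X[a]$ is a finite $\ZZ[v^{\pm1}]$-combination of elements $X[a']$ with $a-a'\in P\setminus\{0\}$. Each such $a'$ satisfies $[a'_1]_++[a'_2]_+<a_1+a_2$, so the induction hypothesis applies.
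\end{proof}

In the next two propositions we assume that neither of $b,c$ divides the other. Equivalently, $d=\gcd(b,c)$ is smaller than both $b$ and $c$.

\begin{proposition}\label{prop:negative}
Let $a_1\ge b$ and $a_2>0$ satisfy $ca_1-ba_2=d$. Then $X[a]$ has a coefficient outside $\Nv$ in the cluster $\{X_0,X_1\}$. There are infinitely many such $a$.
\end{proposition}

\begin{proof}
The recurrence \eqref{eq:rec} gives $e(1,0)=[a_2]_{v^b}$ and $e(0,1)=[a_1]_{v^c}$. Since $ca_1>ba_2$, it also gives $e(1,1)=[a_2]_{v^b}[a_1-b]_{v^c}$. By \eqref{eq:iota}, the coefficient of $\iota_+(X[a])$ at $-a+\beta_1+\beta_2$ is
\[
[a_2]_{v^b}[a_1-b]_{v^c}-[a_1]_{v^c}[a_2-c]_{v^b}.
\]
Write $\{x\}=v^x-v^{-x}$. We apply the identity $\{x\}\{y-z\}-\{y\}\{x-z\}=\{z\}\{y-x\}$ with $(x,y,z)=(ba_2,ca_1,bc)$. The coefficient becomes
\[
\frac{\{bc\}\{d\}}{\{b\}\{c\}}
=v^{b+c-bc-d}\,\frac{(1-v^{2bc})(1-v^{2d})}{(1-v^{2b})(1-v^{2c})}
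=v^{b+c-bc-d}\big(1-v^{2d}+\cdots\big),
\]
where the omitted terms have higher degree because $d<\min(b,c)$. Now use Lemma~\ref{lem:clusters}(ii). The equation $ca_1-ba_2=d$ has an integer solution, and we may add to it any large multiple of $(b,c)$.
\end{proof}

For $(b,c)=(2,3)$ and $a=(3,4)$ this coefficient is $v^2-1+v^{-2}$, the polynomial found in \cite[\S3]{PNAS}.

Recall from \cite{BZ2} and \cite[\S4]{PNAS} that the triangular basis element $C[a]$ is pointed at $a$, is bar-invariant, and satisfies $C[a]-M[a]\in\bigoplus_{a'}v\ZZ[v]M[a']$. Dual canonical bases of non-symmetric type are known to have negative structure constants in some cases (see \cite[\S1.2]{Qin2}). The following shows that the triangular basis has them for every $(b,c)$ in our range.

\begin{proposition}\label{prop:triangular}
The triangular basis of $\cA_v(b,c)$ is not strongly positive.
\end{proposition}

\begin{proof}
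Every multiple of $d$ that is at least $bc$ lies in $\ZZ_{\ge0}b+\ZZ_{\ge0}c$. So we can choose $a_1,a_2>0$ with $b(a_2-1)+c(a_1-1)=bc+d$. Write
\[
C[a]=M[a]+\sum_{\gamma\in P\setminus\{0\}}s_\gamma M[a-\gamma],\qquad s_\gamma\in v\ZZ[v].
\]
By \eqref{eq:M}, the coefficients of $M[a]$ at $-a+\beta_1$ and $-a+\beta_2$ are bar-invariant. Hence $s_{\beta_1}=s_{\beta_2}=0$.

Let $\mu$ and $\kappa$ be the coefficients of $M[a]$ and $C[a]$ at $-a+\beta_1+\beta_2$. Then $\kappa-\mu=s_{\beta_1+\beta_2}\in v\ZZ[v]$, and
\[
\mu=v^{bc}[a_2]_{v^b}[a_1]_{v^c}=v^{-d}\sum_{0\le i<a_2}\ \sum_{0\le j<a_1}v^{2(bi+cj)}.
\]
So $v^{-d}$ has coefficient $1$ in $\mu$, and hence in $\kappa$. By bar-invariance, $v^d$ has coefficient $1$ in $\kappa$. But $v^d$ does not occur in $\mu$, since $0<d<\min(b,c)$. Thus $M[a]-C[a]$ is not positive, and Lemma~\ref{lem:pointed}(iii) shows that the basis is not strongly positive.
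\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Lemma~\ref{lem:pointed}(ii).

For (b), put $B_m=B[-m]$. Conditions (B1) and (B3) hold by definition. Condition (B2) follows from Lemma~\ref{lem:pointed}(iii) and Theorem~\ref{thm:theta}. By Theorems~\ref{thm:lower} and \ref{thm:theta}, $B[a]-X[a]$ is an $\Nv$-linear combination of quantum greedy elements. The combination is finite, since by uniqueness it is the expansion in the basis of Theorem~\ref{thm:LLRZ}.

In (c), the implication (i)$\Rightarrow$(ii) is Theorem~\ref{thm:Tang}, and its converse follows from Proposition~\ref{prop:negative}. The implication (iii)$\Rightarrow$(ii) is Lemma~\ref{lem:pointed}(i). Assume (ii). By Lemma~\ref{lem:clusters}(ii) and Theorem~\ref{thm:theta}, the hypothesis of Theorem~\ref{thm:two} holds. So the quantum greedy basis has structure constants in $\Nv$. The other requirements for (iii) are in Theorem~\ref{thm:LLRZ}.

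Part (d) follows from (b) and (c). A least strongly positive basis is unique because coefficientwise comparison is a partial order. Part (e) is the content of Propositions~\ref{prop:negative} and \ref{prop:triangular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $L$ be the lattice of exponents of the initial quantum torus. Let $\omega$ be its commutation form, rescaled to be integral. Let $P$ be the set of lattice points in the cone spanned by the columns of the extended exchange matrix. The compatibility of $\omega$ with this matrix gives both assumptions of Section~\ref{sec:charts}, and the initial chamber is one of the cones $C^\pm$.

We use the following facts from \cite[Theorem 1.1, \S1.2, and \S1.5]{DM}. There is a consistent scattering diagram whose wall elements $W$ are quantum dilogarithms with bar-invariant multiplicities, so that $\overline W=W^{-1}$. Its theta functions are pointed and bar-invariant, are positive in every chart, and have structure constants in $\Nv$. Those indexed by the cluster complex are the cluster monomials.

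Choose $g_\pm$ as in Remark~\ref{rem:scat}, with the base point in the initial chamber. Then $\overline{g_\pm}=g_\pm^{-1}$, and our theta functions are those of \cite{DM}. The existence of a green-to-red sequence means that the cone opposite to the initial chamber also belongs to the cluster complex. Hence for $m\in C^+\cup C^-$ the series $\vartheta_m$ is a cluster monomial. It belongs to the given family, and being $m$-pointed it equals $B_m$.

So (B1)--(B3) hold, and Theorem~\ref{thm:lower} applies. Since the theta functions are positive in every chart, so is $B_m-\vartheta_m$.
\end{proof}

\section{Appendix: the quantum dilogarithm}

We record a standard computation in the normalization used above. Let $E_w(t)\in1+t\,\QQ(w)[[t]]$ be the unique series satisfying
\begin{equation}\label{eq:E}
E_w(w^{-1}t)=(1+t)E_w(wt).
\end{equation}

\begin{lemma}\label{lem:dilog}
Let $w=v^j$ with $j>0$, let $\beta\in P$ be nonzero, and put $E=E_w(X^\beta)$. Then $\overline E=E^{-1}$. If $\omega(\beta,m)=-jn$ with $n\in\ZZ$, then
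\[
E^{\pm1}X^mE^{\mp1}=\sum_{k\ge0}{\pm n\brack k}_wX^{m+k\beta}.
\]
\end{lemma}

\begin{proof}
The series $E_{w^{-1}}(t)^{-1}$ also satisfies \eqref{eq:E}, which proves the first claim.

We have $X^{i\beta}X^mX^{i'\beta}=w^{-ni+ni'}X^{m+(i+i')\beta}$. So the coefficient of $X^{m+k\beta}$ in $EX^mE^{-1}$ is the coefficient of $t^k$ in $E_w(w^{-n}t)/E_w(w^nt)$. By \eqref{eq:E}, this quotient equals $\prod_{i=1}^{|n|}(1+w^{|n|+1-2i}t)$ for $n\ge0$, and equals the inverse of this product for $n<0$. In both cases it is $\sum_{k\ge0}{n\brack k}_wt^k$, by the quantum binomial theorem. Replacing $E$ by $E^{-1}$ inverts the quotient, which amounts to replacing $n$ by $-n$.
\end{proof}

\end{document}
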